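# Tunneling and self-trapping of collective excitations in a double-well Bose-Einstein condensate at finite interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collective excitation created on one side of a double-well condensate can tunnel to the other side. We derive its nonlinear dynamics from the one-dimensional Gross-Pitaevskii equation, keeping every mode, for a harmonic trap split by a strong thin barrier. For all but countably many repulsive couplings, we prove that low-energy solutions reduce to a fast Josephson pendulum and infinitely many slow, coupled nonlinear dimers, one for each local Bogoliubov mode. The pendulum controls the hopping of the excitations and can switch it off. We obtain the sharp self-trapping threshold of a local dipole oscillation. At weak coupling it is $1323/116\approx11.4$ times the value given by two independent two-mode models.

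## I. INTRODUCTION

Two weakly linked superfluids exchange particles at a rate set by their relative phase [1]. This Josephson effect and its nonlinear counterpart, self-trapping, have been observed with Bose-Einstein condensates (BECs) in double-well potentials [2,3]. Both are usually described by reducing the Gross-Pitaevskii (GP) equation to a pendulum [4–6]. Few-mode reductions have been justified rigorously for small nonlinearity, where the eigenstates of the linear trap can be used [7–9].

A condensate also has collective excitations. Their linear spectrum in a double well forms doublets as the barrier grows [10,11], and in a single trap their frequencies depend on amplitude [12]. Gillet *et al.* [13] studied a model with two single-particle levels per well and found that the lower populations can control tunneling in the upper level.

Recently Ying, Wang, Zhang and Li [14] showed numerically that a local dipole oscillation can either beat between the wells or stay trapped. They explained this with two independent two-mode models, obtained by dropping the interaction between the levels. However, the dropped terms contain the condensate amplitude and are larger than the nonlinearity kept in the upper level. Moreover, at finite interaction strength a collective mode is not a single-particle level.

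Here we remove both the truncation and the decoupling, and prove convergence of the full GP dynamics on the tunneling time scale. We use a quadratic normal form [15] followed by resonant averaging, in the spirit of Ref. [16]. The required nonresonance conditions are proved for the trap considered.

Section II presents the model and its predictions. Section III contains the proofs, and Sec. IV summarizes the results and their limits.

## II. EXTENDED MULTI-MODE MODEL

In oscillator units we consider finite-energy solutions of

$$
i\partial_t\psi=\big[H_0+\eta^{-1}\delta(x)+g|\psi|^2\big]\psi,\qquad H_0=-\tfrac12\partial_x^2+\tfrac12x^2,\qquad \int_{\mathbb R}|\psi|^2=2. \tag{1}
$$

They exist for all times and conserve norm and energy. This is the trap of Ref. [14], with the Gaussian barrier replaced by a delta barrier of area $1/\eta$ and with $g=u_0/2$. We fix $g>0$ and let $\eta=\epsilon^2\to0$. We write $\psi_\pm(x)=\psi(\pm x)$, and from now on spatial integrals run over $x>0$.

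An isolated well is the half-line with a hard wall at $x=0$. Its positive normalized ground state $\Phi$ and its real Bogoliubov modes, $k\ge1$, obey

$$
\begin{gathered}
L_-\Phi=0,\qquad L_-=H_0-\mu+g\Phi^2,\qquad L_+=L_-+2g\Phi^2,\\
L_\pm(u_k\pm v_k)=\omega_k(u_k\mp v_k),\qquad \int(u_k^2-v_k^2)=1 .
\end{gathered}\tag{2}
$$

Here $L_-\ge0$ and $L_+>0$. The lowest mode, $k=1$, is the local dipole mode. Let $\Gamma=L_+^{-1}\Phi$, which is $\partial_\mu\Phi$ at fixed $g$, and define

$$
D=\int\Gamma\Phi,\qquad \Omega_J^2=\frac{\Phi'(0)^2}{2D},\qquad 
\kappa_k=\frac{d\omega_k}{d\mu}=\int\big[4g\Phi\Gamma(u_k^2+u_kv_k+v_k^2)-u_k^2-v_k^2\big]. \tag{3}
$$

We expand the wave function exactly as

$$
\psi_\pm=e^{-i\mu t-i\vartheta_\pm}(\Phi+\epsilon w_\pm),\qquad 
w_\pm=\nu_\pm\Gamma+\sum_{k\ge1}\big(z_{k,\pm}u_k+\bar z_{k,\pm}v_k\big). \tag{4}
$$

The phases $\vartheta_\pm$ are continuous in time and make $\int\Gamma(\Phi+\epsilon w_\pm)$ positive. The numbers $\nu_\pm$ are real. Set

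$$
\begin{gathered}
\theta=\vartheta_+-\vartheta_-,\qquad y=\nu_+-\nu_-,\qquad \mathcal E=\tfrac12y^2+\Omega_J^2(1-\cos\theta),\\
a_{k,\pm}=e^{i\omega_kt+i\kappa_k\vartheta_\pm}z_{k,\pm},
\end{gathered}\tag{5}
$$

with $|\theta(0)|\le\pi$. Then $\eta|a_{k,\pm}|^2$ counts quasiparticles in units of the population of one well.

**Theorem.** *Let $g>0$ lie outside a certain countable set. For a sequence $\eta\to0$, take any solutions of Eq. (1) whose energy exceeds that of the ground state by $O(\eta)$. Suppose that $\mathcal E(0)\to\mathcal E_0\ne2\Omega_J^2$ and $a_{k,\pm}(0)\to A_{k,\pm}(0)$ for each $k$. Then, for every $\tau_0$ and uniformly for $0\le t\le\tau_0/\eta$,*

$$
\mathcal E(t)\to\mathcal E_0,\qquad \sum_{k,\pm}|a_{k,\pm}(t)-A_{k,\pm}(\eta t)|^2\to0,
$$

*where $A$ is the unique square-summable solution of*

$$
i\frac{dA_{k,\pm}}{d\tau}=\Big(\sigma_k+\sum_{m\ge1}\chi_{km}|A_{m,\pm}|^2\Big)A_{k,\pm}-J_kA_{k,\mp}. \tag{6}
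$$

*The real, bounded coefficients $\chi_{km}$ depend only on the isolated well and are defined after Eq. (18). The real shifts $\sigma_k$ are the same in both wells. The hopping amplitudes are*

$$
J_k=\begin{cases}\tfrac14\big\langle u_k'(0)^2\cos[(\kappa_k+1)\theta]+v_k'(0)^2\cos[(\kappa_k-1)\theta]\big\rangle,&\mathcal E_0<2\Omega_J^2,\\[2pt] 0,&\mathcal E_0>2\Omega_J^2.\end{cases} \tag{7}
$$

*The brackets denote the time average over the orbit of $d^2\theta/ds^2=-\Omega_J^2\sin\theta$ with energy $\mathcal E_0$ and $|\theta|<\pi$.*

Convergence of the initial data always holds along a subsequence. The theorem therefore covers all states in this energy range except those on the pendulum separatrix.

Consider first the scenario of Ref. [14], with a dipole oscillation in the right well only. Take $\psi_-=\Phi$ and $\psi_+=\Phi+\epsilon(bu_1+\bar bv_1)$, rescaled by $1+O(\eta)$ to restore the norm. Then $\mathcal E_0=0$, and Eq. (6) is a single nonlinear dimer. With $n=\eta|b|^2$, its known solution [17] for $Z=(|A_{1,+}|^2-|A_{1,-}|^2)/|b|^2$ is

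$$
Z=\begin{cases}\mathrm{cn}(2J_1\tau,\;n/n_c),&n<n_c,\\ \mathrm{dn}(\tfrac12\chi_{11}|b|^2\tau,\;n_c/n),&n>n_c,\end{cases}
\qquad n_c=4\eta\left|\frac{J_1}{\chi_{11}}\right|. \tag{8}
$$

The second argument is the elliptic modulus. Below $n_c$ the excitation is transferred completely, and above $n_c$ it is self-trapped.

At weak coupling, with $\eta\to0$ taken first, Sec. III F gives

$$
\kappa_1=-\frac1{12}+O(g),\qquad \chi_{11}=\frac{29\,g}{288\sqrt{2\pi}}+O(g^2),\qquad n_c=\frac{1728\sqrt2}{29}\,\frac{\eta}{g}\,[1+O(g)]. \tag{9}
$$

The decoupled amplitude equations of Ref. [14] give $n_c=(256\sqrt2/49)\,\eta/g$, which is too small by the factor $1323/116$.

Next, let the condensate perform a Josephson oscillation of amplitude $\theta_m$. As $\theta_m\to\pi$ the pendulum spends almost all its time near $\pm\pi$, so

$$
J_1\to-\tfrac14\big[u_1'(0)^2+v_1'(0)^2\big]\cos\pi\kappa_1 .
$$

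At weak coupling this limit is negative, whereas $J_1>0$ at $\theta_m=0$. Hence $J_1$ vanishes at some intermediate amplitude. This is coherent destruction of tunneling [18], with the drive supplied by the condensate. When the phase runs, $\mathcal E_0>2\Omega_J^2$, every excitation stays in its well on this time scale, however weak it is.

The excitations also act back on the populations $N_\pm=\int|\psi_\pm|^2$. For $\mathcal E_0=0$ we show that

$$
\int_0^{\tau/\eta}(N_+-N_-)\,dt\;\to\;-\int_0^\tau\sum_k\kappa_k\big(|A_{k,+}|^2-|A_{k,-}|^2\big)\,d\tau'. \tag{10}
$$

A trapped dipole oscillation thus carries a nonzero mean population imbalance. Such an imbalance was seen in the simulations of Ref. [14], but is absent from their model.

## III. ANALYTICAL VERIFICATION

We write $[j]=1+|j|$, use $\|\cdot\|$ for the $L^2$ or $\ell^2$ norm, and set $\|w\|_\Sigma=\|w\|+\|w'\|+\|xw\|$. Constants $C$ do not depend on $\eta$ or $t$. The well index is dropped when possible.

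### A. Modes of one well

Extend the mode index to $j\in\mathbb Z$ by $\omega_0=\kappa_0=0$, $\omega_{-k}=-\omega_k$, $z_0=\nu$, $z_{-k}=\bar z_k$, and

$$
(e_0,e_k,e_{-k})=(\Gamma,u_k,v_k),\qquad (f_0,f_k,f_{-k})=(\Phi/2D,\,u_k,\,-v_k).
$$

Then $w=\sum_jz_je_j$ and $z_j=\int(f_jw+f_{-j}\bar w)$. We also define $\pi_j(F)=\int(f_jF-f_{-j}\bar F)$, so that $i\dot w=F$ implies $i\dot z_j=\pi_j(F)$.

**Lemma 1.** *(a) $\omega_j=2j+O(1)$. If $\operatorname{Im}\int\Gamma w=0$, the expansion of $w$ converges and $\|w\|\asymp\|z\|$. If also $w(0)=0$, then $\|w\|_\Sigma^2\asymp\sum[j]|z_j|^2$. For any $F$, $\sum_j|\int e_jF|^2\le C\|F\|^2$.*

*(b) $\|e_j\|_\infty\le C$, $\;\|\Phi^{1/2}e_j\|\le C[j]^{-1/4}$, and $|e_j'(0)|\le C[j]^{1/4}$.*

*The bounds also hold for $f_j$. For $j\neq0$ they are locally uniform in $g\ge0$.*

*Proof.* On $\Phi^\perp$ let $M=L_-^{1/2}L_+L_-^{1/2}$, with eigenvalues $\omega_k^2$ and orthonormal eigenvectors $\zeta_k$. Equation (2) is solved by

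$$
u_k+v_k=\omega_k^{-1/2}L_-^{1/2}\zeta_k,\qquad u_k-v_k=\omega_k^{-1}L_+(u_k+v_k).
$$

Since $L_-^2\le M\le L_-^2+CL_-$, the min-max principle gives $\omega_k=2k+O(1)$. Monotonicity of the square root gives $L_-\le M^{1/2}\le CL_-$. Hence $L_-^{1/2}M^{-1/4}$ is bounded with bounded inverse, and $\{u_k+v_k\}$ is a Riesz basis of $\Phi^\perp$.

The functions $u_k-v_k$ are biorthogonal to this basis and orthogonal to $\Gamma$. As $D>0$, they form a Riesz basis of $\Gamma^\perp$. For $w(0)=0$,

$$
(\operatorname{Re}w,L_+\operatorname{Re}w)+(\operatorname{Im}w,L_-\operatorname{Im}w)=D\nu^2+\sum_{k\ge1}\omega_k|z_k|^2 .
$$

The left side is equivalent to $\|w\|_\Sigma^2$, which proves (a).

For (b), let $\phi_n$ be the odd Hermite functions normalized on $x>0$, with energies $2n+3/2$. For $j\ne0$,

$$
(H_0-\mu-\omega_j)e_j=-g\Phi^2(2e_j+e_{-j}). \tag{11}
$$

The right side is bounded in $L^2$, so $\sum_n[n-j]^2(\phi_n,e_j)^2\le C$. The standard Hermite bounds [19] are $|\phi_n|\le C$, $|\phi_n'(0)|\le C[n]^{1/4}$, and $|\phi_n(x)|\le C[n]^{-1/4}$ for $x\le\sqrt n$. Since $\Phi$ has Gaussian decay, (b) holds for the $\phi_n$. The Cauchy-Schwarz inequality transfers it to $e_j$. ∎

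### B. Absence of resonances

**Lemma 2.** *For all but countably many $g>0$ the following hold, all indices being positive.*

1. *The numbers $|\omega_k-\omega_l|$ with $k\ne l$, and $|\omega_k+\omega_l-\omega_m|$, have a positive lower bound.*
2. *$\omega_k\ne\omega_l+\omega_m+\omega_n$, and $\omega_k+\omega_l=\omega_m+\omega_n$ only if $\{k,l\}=\{m,n\}$.*
3. *No $\kappa_k$ is an integer.*

*Proof.* By the implicit function theorem, $\Phi$ and $\mu$ are analytic in $g\ge0$. The compact self-adjoint operator $M^{-1}$ is then analytic, so its nonzero eigenvalues form analytic branches by Rellich's theorem [20]. The Hellmann-Feynman formula and Lemma 1 bound the slopes $d\omega_k/dg$ locally in $g$, uniformly in $k$. Every branch therefore extends to all $g\ge0$. In this proof we label branches by their value at $g=0$.

Let $U_{kl}=\int\phi_k^2\phi_l^2$. First-order perturbation theory gives

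$$
\mu=\tfrac32+gU_{00}+O(g^2),\qquad \omega_k=2k+gU_{00}r_k+O(g^2),\qquad r_k=\frac{2U_{0k}}{U_{00}}-1 .
$$

With $n=2k+1$, Parseval's identity expresses $U_{0k}$ through the Laguerre polynomial $\mathrm L_n$ as

$$
U_{0k}=\frac{\sqrt2}{\pi}\int_0^\infty e^{-s}s^{-1/2}(1-s)\,\mathrm L_n(s)\,ds .
$$

Evaluating the integral gives

$$
U_{00}=\frac{3}{2\sqrt{2\pi}},\qquad r_k=\frac83\binom{2n}{n}4^{-n}\,\frac{4n-1}{4n-2}-1 . \tag{12}
$$

The exponent of 2 in $\binom{2n}{n}$ is the binary digit sum $d(n)$. So the exponent of 2 in the reduced denominator of $r_k$ is $4k-1-d(k)$. It is at least 2 and increases strictly with $k$.

Consider a nontrivial relation among at most four frequencies, of one of the types listed, that holds at $g=0$. Its largest index occurs exactly once. The corresponding signed sum of the $r_k$ cannot vanish, because one term has more factors of 2 in its denominator than the others. The relation thus fails at first order in $g$, and by analyticity it holds for at most countably many $g$.

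Likewise, outside a countable set, no $\omega_k$ is an even integer and neither is $\mu-3/2$. Also $\kappa_k=(d\omega_k/dg)/(d\mu/dg)$ is analytic and tends to $r_k\notin\mathbb Z$ as $g\to0$. This proves 2 and 3, and excludes exact resonances in 1.

It remains to make 1 uniform. By Lemma 1(b), the right side of Eq. (11) tends to zero as $|j|\to\infty$. Hence $v_k\to0$, and for suitable integers $n_k$ and signs,

$$
\omega_k=2n_k+\tfrac32-\mu+o(1),\qquad \|u_k\mp\phi_{n_k}\|\to0 .
$$

Orthogonality of the modes makes the $n_k$ distinct for large $k$, which bounds the differences from below.

If $\omega_k+\omega_l-\omega_m\to0$ along a sequence with $k\le l$, then $l,m\to\infty$, so $\omega_k$ approaches $2\mathbb Z$. This is impossible both for bounded $k$ and for $k\to\infty$. ∎

From now on $g$ is as in Lemma 2.

### C. Exact amplitude equations

Let $\mathcal F[\varphi]=\int[\tfrac12|\varphi'|^2+(\tfrac12x^2-\mu)|\varphi|^2+\tfrac g2|\varphi|^4]$ and $p=\psi|_{x=0}$. The trial state $\Phi(|x|)$ bounds the ground-state energy from above. The conservation laws therefore give, at all times,

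$$
\mathcal F[\psi_+]+\mathcal F[\psi_-]+|p|^2/\eta\le2\mathcal F[\Phi]+C\eta .
$$

In particular $\|\psi_\pm\|_\Sigma\le C$.

Fix a smooth, real, compactly supported function $\rho$ with $\rho=1$ near $x=0$ and $\int\rho\Gamma=0$. Replacing $\psi_\pm$ by $\varphi=\psi_\pm-p\rho$ changes $\mathcal F$ by $O(|p|)$. Since $\varphi(0)=0$,

$$
\mathcal F[\varphi]-\mathcal F[\Phi]=(\varphi,L_-\varphi)+\tfrac g2\big\||\varphi|^2-\Phi^2\big\|^2 .
$$

Both terms are nonnegative. Thus $|p|\le C\eta$, and both terms are $O(\eta)$. The gap of $L_-$ puts $\varphi$ within $O(\epsilon)$ of a multiple of $\Phi$ in $\Sigma$. The second term forces that multiple to have modulus $1+O(\epsilon)$.

So Eq. (4) is well defined, and

$$
w=w^\circ+\epsilon q\rho,\qquad w^\circ(0)=0,\qquad \|w^\circ\|_\Sigma+|q|\le C,\qquad q_\pm=e^{i\mu t+i\vartheta_\pm}\,p/\eta . \tag{13}
$$

Moreover $N_\pm=1+2\epsilon D\nu_\pm+\eta\|w_\pm\|^2$, so $\nu_++\nu_-=O(\epsilon)$.

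Define $\lambda$ by $\dot\vartheta=\epsilon\nu+\epsilon^2\lambda$, and let

$$
Q=g\Phi(2|w|^2+w^2)-\nu w,\qquad \beta_j(q)=f_j'(0)q-f_{-j}'(0)\bar q .
$$

Test Eq. (1) against $f_{\pm j}$ and $\Gamma$ in one well. Integration by parts produces the boundary value $w(0)=\epsilon q$, and we obtain

$$
i\dot z_j=\omega_jz_j+\epsilon\,\pi_j(Q)-\tfrac\epsilon2\beta_j(q)+\epsilon^2\pi_j\big(g|w|^2w-\lambda w\big), \tag{14}
$$

$$
\lambda=\Lambda-\frac{\Gamma'(0)}{2D}\operatorname{Re}q+O(\epsilon),\qquad \Lambda=\frac1D\operatorname{Re}\int\Gamma Q . \tag{15}
$$

Equation (15) follows from the condition $\operatorname{Im}\int\Gamma w=0$.

To find $q$, test Eq. (1) against $\rho(|x|)$. For $\varphi(0)=0$, Green's formula reads $\int\rho H_0\varphi=\int\varphi H_0\rho+\tfrac12\varphi'(0)$. Using it with $\varphi=\Phi$ gives

$$
\begin{gathered}
q_\pm=q^0_\pm+\epsilon\big[i\dot X_\pm+Y(w_\pm)+e^{\pm i\theta}Y(w_\mp)\big]+O(\epsilon^2),\\
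q^0_\pm=\tfrac12\Phi'(0)\big(1+e^{\pm i\theta}\big),\qquad X_\pm=\int\rho\,\big(w_\pm+e^{\pm i\theta}w_\mp\big),\\
Y(w)=\nu\int\rho\Phi-\int\big[w(H_0-\mu+2g\Phi^2)\rho+g\Phi^2\rho\,\bar w\big].
\end{gathered}\tag{16}
$$

By Green's formula again, the coefficient of $z_j$ in $Y$ is $\tfrac12e_j'(0)-\omega_j\int\rho e_j$.

### D. Removal of the quadratic terms

Write $\pi_j(Q)=\sum_{l,m}B^j_{lm}z_lz_m$, with the real symmetric coefficients

$$
\begin{gathered}
B^j_{lm}=\int\big(f_jQ_{lm}-f_{-j}Q_{-l,-m}\big),\\
Q_{lm}=g\Phi(e_le_m+e_le_{-m}+e_{-l}e_m)-\tfrac12(\delta_{l0}e_m+\delta_{m0}e_l).
\end{gathered}
$$

Fix $j\ge0$. Call a monomial *resonant* if its frequencies add up to $\omega_j$. By Lemma 2, the resonant part of $\pi_j(Q)$ is $\kappa_j\nu z_j$. For $j=0$ this uses $B^0_{l,-l}=0$.

Set $K^j_{lm}=B^j_{lm}/(\omega_j-\omega_l-\omega_m)$ for nonresonant pairs, and $K^j_{lm}=0$ otherwise. Lemmas 1 and 2 give $|K^j_{lm}|\le C_j|B^j_{lm}|/[l+m]$.

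By Lemma 1, $\sum_m|B^j_{lm}|^2$ and $\sum_j|B^j_{lm}|^2$ are bounded uniformly in the remaining indices. For $l,m\ne0$ it also gives

$$
|B^j_{lm}|\le C[l]^{-1/4}[m]^{-1/4},\qquad \sum_{m\ne0}|B^j_{lm}|^2\le C[l]^{-1/2}.
$$

It follows that

$$
\sum_m|K^j_{lm}|\le C_j,\qquad \sum_m|K^j_{lm}|\,[m]^{1/4}\le C_j\,[l]^{-1/5}. \tag{17}
$$

The first bound is the Cauchy-Schwarz inequality. For the second, the entrywise bound handles $0<|m|\le2|l|$ and gives $[l]^{-1/4}\log(2+|l|)$. Cauchy-Schwarz handles $|m|>2|l|$, and the term $m=0$ is $O(1/[l])$. By Schur's test, $K^j$ is a bounded bilinear form on $\ell^2$.

With the cutoff $R=\epsilon^{-3}$, define

$$
\tilde z_j=z_j+\epsilon\sum_{|l|,|m|\le R}K^j_{lm}z_lz_m .
$$

By Eq. (13), the modes above $R$ have norm $O(R^{-1/2})+o(\epsilon)=o(\epsilon)$. They contribute $o(\epsilon^2)$ to $\epsilon\pi_j(Q)$.

Differentiating $\tilde z_j$ also produces the boundary sum $\sum K^j_{lm}z_l\beta_m(q)$. By Eq. (17), the part $\epsilon q\rho$ of $w$ contributes $O(\epsilon R^{3/10})=o(1)$ to this sum. The part $w^\circ$ gives an absolutely convergent series with uniformly small tails, because $\sum[l]|z_l^\circ|^2\le C$.

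Equations (14) and (15) now yield, uniformly in time,

$$
\begin{aligned}
i\frac{d\tilde z_j}{dt}&=(\omega_j+\kappa_j\dot\vartheta)\tilde z_j-\tfrac\epsilon2\beta_j(q)+\epsilon^2\big[T_j+S_j+o(1)\big],\\
T_j&=\pi_j(g|w|^2w)-\Lambda\,[\pi_j(w)+\kappa_jz_j]+\sum_{l,m}K^j_{lm}z_l\,[2\pi_m(Q)-\kappa_j\nu z_m],\\
S_j&=\frac{\Gamma'(0)}{2D}\,[\pi_j(w)+\kappa_jz_j]\operatorname{Re}q-\sum_{l,m}K^j_{lm}z_l\,\beta_m(q),
\end{aligned}\tag{18}
$$

with $T_j$ and $S_j$ evaluated at $w^\circ$. The form $T_j$ is cubic in $z$, and $S_j$ is bilinear in $z$ and $(q,\bar q)$. Both have real coefficients. The quantity $\tilde z_0$ is real, while $T_0$ and $S_0$ are purely imaginary.

**We define $\chi_{km}$ as the coefficient of $z_k|z_m|^2$ in $T_k$.** It is bounded uniformly in $k$ and $m$. This follows from Lemma 1, the two square-sum bounds on $B$, and the uniform gap in Lemma 2.

### E. Averaging

Write $F\approx G$ if $\eta\int_0^t(F-G)\,dt'\to0$ uniformly for $t\le\tau_0/\eta$. We use two rules.

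*Rule 1: only resonant monomials survive.* A bounded function with $\dot F=i\Omega F+O(\epsilon)$ and fixed $\Omega\ne0$ satisfies $F\approx0$. By Eq. (14), this applies to any monomial in $z_{l,\pm}$, $e^{i\omega_jt}$ and $e^{i\alpha\vartheta_\pm}$ with nonzero total frequency.

The rule extends to all the infinite sums above. Indeed, by Lemma 1 and $\|w\|_\infty^2\le2\|w\|\|w'\|$, finite-mode truncations of $w^\circ$ converge in $L^2\cap L^\infty$, uniformly in $\eta$ and $t$. Together with Eq. (17), this makes each form a uniform limit of polynomials in finitely many modes. We take $\eta\to0$ before removing the truncation, so no uniform bound on four-wave denominators is needed.

*Rule 2: the boundary value.* If $\xi$ and $\dot\xi$ are bounded, Eq. (16) gives $\xi(q-q^0)\approx0$. If in addition $\dot\xi=i\omega_j\xi+O(\epsilon)$, integration by parts gives $i\xi\dot X\approx\omega_j\xi X$. Rule 1 and the coefficient of $z_j$ in $Y$ then give

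$$
\xi\,\frac{q_\pm-q^0_\pm}{\epsilon}\approx\tfrac12\,\xi\,e_j'(0)\big(z_{j,\pm}+e^{\pm i\theta}z_{j,\mp}\big). \tag{19}
$$

*The excitations.* Multiply Eq. (18) for $j=k\ge1$ by $\xi=e^{i\omega_kt+i\kappa_k\vartheta_\pm}$ and integrate.

Integrate the term $\epsilon\xi\beta_k(q^0)$ by parts against $e^{i\omega_kt}$. This leaves $O(\epsilon)$ plus $\eta$ times the integral of a bounded function, which is $\approx0$ by Rule 1. Integrating the $\dot X$ term by parts as well, we find

$$
|a_{k,\pm}(t)-a_{k,\pm}(t')|\le C_k(\epsilon+\eta|t-t'|).
$$

By the Arzelà-Ascoli theorem and Eq. (13), a subsequence of $a(\tau/\eta)$ converges uniformly in $\ell^2$ to a continuous function $A(\tau)$.

By Lemma 2, the resonant monomials of $T_k$ are $z_k|z_m|^2$ and $\nu^2z_k$. Those of $S_k$ are $z_kq^0$ and $z_k\bar q^0$. We apply Eq. (19) and its complex conjugate, and use $\nu_\pm^2=y^2/4+O(\epsilon)$. The result is

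$$
\begin{aligned}
ia_{k,\pm}\Big|_0^t=\eta\int_0^t\Big\{&\Big[\sum_m\chi_{km}|a_{m,\pm}|^2+P_k\pm i\alpha_k\sin\theta\Big]a_{k,\pm}\\
&-\tfrac14\Big[u_k'(0)^2e^{\pm i(\kappa_k+1)\theta}+v_k'(0)^2e^{\pm i(\kappa_k-1)\theta}\Big]a_{k,\mp}\Big\}dt'+o(1).
\end{aligned}\tag{20}
$$

Here $\alpha_k$ is a real constant. The function $P_k$ is a real linear combination of $1$, $y^2$ and $\cos\theta$, the same in both wells.

*The pendulum.* Let $\tilde y=\tilde z_{0,+}-\tilde z_{0,-}=y+O(\epsilon)$. Equation (18) with $j=0$ gives

$$
\dot\theta=\epsilon y+\eta(\lambda_+-\lambda_-),\qquad \dot{\tilde y}=-\epsilon\,\Omega_J^2\sin\theta+\eta(G_+-G_-), \tag{21}
$$

where $iG=T_0+S_0-\beta_0(q-q^0)/2\epsilon+o(1)$. By Eq. (16), $G$ is a bounded function plus the time derivative of a bounded function. Integrating Eq. (21) therefore shows that $\sin\theta\approx0$.

Let $\tilde{\mathcal E}$ be $\mathcal E$ with $y$ replaced by $\tilde y$. The terms of order $\epsilon$ cancel in its derivative:

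$$
\frac1\eta\frac{d\tilde{\mathcal E}}{dt}=\tilde y\,(G_+-G_-)+\Omega_J^2\sin\theta\,\Big[\lambda_+-\lambda_--\frac{\tilde y-y}{\epsilon}\Big].
$$

Since $\dot{\tilde y}=O(\epsilon)$, both rules apply with $\xi=\tilde y$.

The only possible resonant monomials of $T_0$ are $\nu^3$ and $\nu|z_m|^2$. They are absent, because $T_0$ is imaginary and has real coefficients. The resonant part of $G_\pm$ thus has the form $\pm(\alpha\nu_\pm+\alpha'\nu_\mp)\sin\theta$ with constants $\alpha,\alpha'$. Since $\nu_++\nu_-=O(\epsilon)$, we get $\tilde y(G_+-G_-)\approx0$.

The form $(\tilde y-y)/\epsilon$ has no resonant monomials. In $\lambda_+-\lambda_-$, the terms containing $\nu^2$ and $\operatorname{Re}q^0$ cancel up to $O(\epsilon)$. What remains is

$$
\frac1\eta\frac{d\tilde{\mathcal E}}{dt}\approx\Omega_J^2\sin\theta\sum_m\Lambda_m\big(|A_{m,+}(\eta t)|^2-|A_{m,-}(\eta t)|^2\big),
$$

where $\Lambda_m$ is the bounded coefficient of $|z_m|^2$ in $\Lambda$. The sum is continuous in $\eta t$, so it can be approximated by step functions. As $\sin\theta\approx0$, the right side is $\approx0$. This proves that $\mathcal E(t)\to\mathcal E_0$ uniformly.

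*The slow limit.* Divide the time interval into windows of length $s_0/\epsilon$. By Eq. (21) and Gronwall's inequality, on each window $(\theta,y)$ is within $o(1)$ of a pendulum orbit of energy $\mathcal E_0$, in the time $s=\epsilon t$. Off the separatrix, averages over a window differ from long-time averages by $O(1/s_0)$. Letting $\eta\to0$ and then $s_0\to\infty$, we may replace the functions of $(\theta,y)$ in Eq. (20) by their long-time averages.

If $\mathcal E_0<2\Omega_J^2$, then $|\theta|<\pi$ and the orbit is symmetric under $\theta\to-\theta$. All sines average to zero.

If $\mathcal E_0>2\Omega_J^2$, then $\theta$ changes by $2\pi$ in each period. The integrals of $e^{i(\kappa_k\pm1)\theta}$ over successive periods form a geometric series. Its partial sums are bounded because $\kappa_k\notin\mathbb Z$, so these terms average to zero.

In both cases we obtain Eqs. (6) and (7), with $\sigma_k$ the average of $P_k$.

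The linear part of Eq. (6) generates a unitary group on $\ell^2$. The nonlinear part is locally Lipschitz, since $\chi$ is bounded. The solution is therefore unique, and the whole sequence converges. This proves the theorem. ∎

### F. Mean imbalance and weak coupling

The expression for $N_\pm$ in Sec. III C gives the identity

$$
2D\dot\theta=N_+-N_-+\eta\big[(2D\lambda-\|w\|^2)_+-(2D\lambda-\|w\|^2)_-\big].
$$

By Eq. (3), the coefficient of $|z_k|^2$ in $2D\Lambda-\|w\|^2$ is $\kappa_k$. The other resonant terms cancel between the wells. For $\mathcal E_0=0$ we have $\theta\to0$ uniformly, and integration gives Eq. (10).

As $g\to0$, we have $u_k=\phi_k+O(g)$, $v_k=O(g)$ and $\Gamma=\phi_0/(2gU_{00})+O(1)$. We collect the coefficient of $z_1|z_1|^2$ in $T_1$.

The first term of $T_1$ gives $gU_{11}$, and the second gives $-4gU_{01}^2/U_{00}$, both up to $O(g^2)$. In the third term, the part with $m=0$ is $O(g^2)$, because $B^0_{11}=O(g^2)$. The parts with $m\ne0$ are products of two coefficients of order $g$. They sum to $O(g^2)$, except for $(l,m)=(-1,2)$, whose denominator $2\omega_1-\omega_2$ is itself of order $g$.

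With $W=\int\phi_0\phi_1^2\phi_2$, we obtain

$$
\chi_{11}=g\left[U_{11}-\frac{4U_{01}^2}{U_{00}}+\frac{2W^2}{U_{00}(2r_1-r_2)}\right]+O(g^2). \tag{22}
$$

Equation (12) and elementary Gaussian integrals give

$$
r_1=-\frac1{12},\quad r_2=-\frac{59}{192},\quad \frac{U_{01}}{U_{00}}=\frac{11}{24},\quad \frac{U_{11}}{U_{00}}=\frac{49}{64},\quad \frac{W^2}{U_{00}^2}=\frac{245}{24576}.
$$

The bracket in Eq. (22) is therefore

$$
U_{00}\,\frac{1323-1452+245}{1728}=\frac{29}{432}\,U_{00}.
$$

For $\mathcal E_0=0$ we also have $J_1=\phi_1'(0)^2/4+O(g)=3/(2\sqrt\pi)+O(g)$. This proves Eq. (9).

The model of Ref. [14] keeps only the first term of Eq. (22). The second term is the response of the condensate. The third comes from the second excited level and is missing from any model with two levels per well. Without it, $\chi_{11}$ has the wrong sign.

As a check, insert the eigenfunctions of an undivided harmonic trap into Eq. (22). The bracket becomes $U_{00}(\tfrac34-1+\tfrac14)=0$, as Kohn's theorem [21] requires.

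## IV. SUMMARY

We have derived the tunneling dynamics of all local collective excitations of a double-well BEC from the GP equation, without truncating modes or assuming weak interaction. The condensate follows a pendulum on the time scale $\eta^{-1/2}$, and the excitations follow the coupled dimers of Eq. (6) on the time scale $\eta^{-1}$. This establishes the beating and self-trapping reported in Ref. [14] and determines the threshold between them. It also shows that the two motions are not independent: the pendulum sets the hopping of the excitations, and the excitations shift the mean populations.

The theorem concerns a delta barrier and any fixed number of tunneling periods. It gives no convergence rate, and it excludes the separatrix and a countable set of couplings. It covers phase imprints, as well as momentum kicks and dilations of one cloud of size $\sqrt\eta$. It does not cover a rigid displacement of that size, whose energy is linear in the displacement. We therefore make no quantitative comparison with the simulations of Ref. [14].
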